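# Approximate Capacity and Generalized Degrees of Freedom of Noncoherent MIMO Channels with Arbitrary Link Strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the noncoherent Rayleigh block-fading MIMO channel with $M$ transmit antennas, $N$ receive antennas, coherence time $T$ and arbitrary link strengths. We prove that its capacity per block equals the logarithm of the integral of the maximized likelihood, up to a constant depending only on $M,N,T$. Consequently, the generalized degrees of freedom (gDoF) always exist and form a computable piecewise linear function of the SNR exponents. We evaluate this function in closed form in three cases: the $M\times M$ channel with one direct-link and one cross-link exponent, for every $M$ and $T$; every channel with two receive antennas; and every channel whose coherence time is sufficiently long. The first case answers a question of Sebastian and Diggavi, who solved $M=2$. Finally, we show that computing the gDoF is NP-hard already for $T=2$. Hence no efficiently computable formula covers all channels unless P = NP.

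## I. Introduction

Marzetta and Hochwald [2] initiated the study of block-fading MIMO channels whose realizations are unknown at both ends. For i.i.d. links, Zheng and Tse [3] obtained the prelog $M^*(1-M^*/T)$, where $M^*=\min(M,N,\lfloor T/2\rfloor)$. Their analysis was refined in [4] and extended to non-Gaussian fading in [5]. For $T=1$, capacity grows double logarithmically [6], and in partially connected networks the coefficient of this growth is a graph parameter [7].

Sebastian and Diggavi [1] allowed each link its own SNR exponent. They found the gDoF of SIMO, MISO and parallel channels, and of the $2\times2$ channel with a direct-link exponent $\gamma_D$ and a cross-link exponent $\gamma_{CL}$. For the corresponding $M\times M$ channel they gave an inner bound. They left open its gDoF, as well as the gDoF for arbitrary sizes and exponents. Subsequent work treated diamond networks [8] and interference channels [9]. We know of no later solution to either question.

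Another line of work obtains prelogs from the Jacobian of the map taking input and fading to output. This has been done for temporally correlated fading [10], [11], and recently for spatially sparse channels [12]. These arguments start from a chosen input distribution, and a converse has to be found separately.

### A. Contributions and Outline

Our main result identifies the capacity, within a constant, with the logarithm of Shtarkov's integral [13]. For a constrained input alphabet, this quantity is a classical upper bound on capacity. It need not be tight: some exponential families have finite capacity and an infinite Shtarkov integral [14]. A comparison for Gaussian location families appears in [15].

We show that the bound is tight for noncoherent fading, uniformly in the link strengths. The outer bound uses duality, as in [6]. The inner bound uses a finite-to-one change of variables, an idea we take from [10], [11]. The new step is to construct the input from the outer bound itself. This makes the relevant Jacobian equal to one at a known point, so it never has to be computed. Finding the gDoF then reduces to estimating volumes.

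Section II gives the model, Section III states the results, and Section IV contains the analysis. Section V concludes. Three proofs are placed in the Appendixes.

## II. Notation and System Model

### A. Notational Conventions

Logarithms are natural. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_\infty$ for the largest modulus of an entry. For row vectors, $|u\wedge v|^2=\|u\|^2\|v\|^2-|uv^\dagger|^2$.

Constants implied by $O(1)$, $\lesssim$ and $\asymp$ depend only on $M,N,T$, unless a subscript indicates otherwise. Inequalities between Hermitian matrices refer to the positive semidefinite order. We abbreviate $s=\mathsf{SNR}$.

### B. System Model

In each block,
$$Y=GX+W,$$
where $X$ is $M\times T$ with rows $x_m$, and $Y$ is $N\times T$ with rows $y_n$. The entries $g_{nm}\sim\mathcal{CN}(0,\rho_{nm}^2)$ and $w_{nt}\sim\mathcal{CN}(0,1)$ are independent of each other and of $X$, and are redrawn in each block. The capacity **per block** is
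$$C=\sup\{I(X;Y):\mathbb E\|X\|_F^2\le MT\}.$$
For $\rho_{nm}^2=s^{\gamma_{nm}}$ we put
$$d(\gamma)=\lim_{s\to\infty}C/\log s,\qquad \text{gDoF}=d(\gamma)/T .$$
By Theorem 1 and Lemma 8(c), a link with $\rho_{nm}<1$, including an absent link, is equivalent to one with $\rho_{nm}=1$. We therefore take $\gamma_{nm}\ge0$.

Given $X$, the rows $y_n$ are independent with covariances $K_n=I+\sum_m\rho_{nm}^2x_m^\dagger x_m$. Thus
$$h(Y|X)=\mathbb E\log V(X)+NT\log\pi e,\qquad V(X)=\prod_n\det K_n. \tag{1}$$
For a set $\mathcal A$ of transmit antennas, let $X_{\mathcal A}$ consist of the corresponding rows, and put $\delta_{\mathcal A}=\det(X_{\mathcal A}X_{\mathcal A}^\dagger)$, with $\delta_\emptyset=1$. The Cauchy–Binet formula and Hadamard's inequality give
$$\det K_n=\sum_{\mathcal A}\delta_{\mathcal A}\prod_{m\in\mathcal A}\rho_{nm}^2\le\prod_m(1+\rho_{nm}^2\|x_m\|^2). \tag{2}$$

## III. Main Results

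### A. Results for Arbitrary Channels

**Theorem 1.** *For all $M,N,T$ and all $\rho_{nm}\ge0$,*
$$C=\log\int_{\mathbb C^{N\times T}}\max_{\|X\|_\infty\le1}p(y|X)\,dy+O(1).$$
*Inputs with $\|X\|_\infty\le1$ achieve $C$ to within $O(1)$.*

*Proof idea.* Draw a virtual output with density proportional to the maximized likelihood, and transmit an input that explains it best. See Section IV-B.

**Theorem 2.** *Fix $M,N,T$.*

*(a) For every $\gamma$, the limit $d(\gamma)$ exists, and there is an integer $\kappa(\gamma)\ge0$ such that, as $s\to\infty$,*
$$C=d(\gamma)\log s+\kappa(\gamma)\log\log s+O_\gamma(1).$$

*(b) The function $d$ is continuous and piecewise linear. It has finitely many pieces, each a linear form with rational coefficients. An algorithm computes the pieces from $M,N,T$.*

The proof is in Appendix A.

### B. The $M\times M$ Channel with Two Exponents

**Theorem 3.** *Let $N=M\ge2$ and $T\ge2$. Let $\rho_{nn}=\rho_D$, and $\rho_{nm}=\rho_{CL}$ for $n\ne m$. Put $k=\min(M,\lceil T/2\rceil)$. Then $d$ is given by the following table.*

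| Regime | $d=T\cdot\text{gDoF}$ |
|---|---|
| $\gamma_D\ge\gamma_{CL}$ | $k(T-k)\gamma_{CL}+M(T-1)(\gamma_D-\gamma_{CL})$ |
| $\gamma_D\le\gamma_{CL}$ | $k(T-k)\gamma_{CL}+k(\gamma_{CL}-\gamma_D)$ |

*Moreover, for all $\rho_D\ge\rho_{CL}\ge1$,*
$$C=k(T-k)\log\rho_{CL}^2+M(T-1)\log\frac{\rho_D^2}{\rho_{CL}^2}+\kappa\log\log(2\rho_{CL})+O(1), \tag{3}$$
*where $\kappa=1$ if $T$ is odd and $T<2M$, and $\kappa=0$ otherwise. The rate (3) is achieved by the input density proportional to $\det(I+\rho_{CL}^2X^\dagger X)^{-M}$ on $\|X\|\le1$.*

The proof is in Section IV-C. For $T=1$ the gDoF is zero [1].

Setting $M=2$ recovers the $2\times2$ theorem of [1]. The $M\times M$ inner bound of [1], stated for $T>M$ and $\gamma_D>\gamma_{CL}$, is the first row of the table with $k$ replaced by $M$. When $\gamma_{CL}>0$, it is therefore tight exactly when $T\ge2M-1$.

For shorter blocks, the optimal input keeps all antennas active but holds their signals close to a common subspace of dimension about $T/2$. This generalizes the $T=2$ input of [1].

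### C. Two Receive Antennas

**Theorem 4.** *Let $N=2$ and $T\ge2$, with $M$ and $\gamma$ arbitrary. For a pair $m\ne m'$, put $c_n=\min(\gamma_{nm},\gamma_{nm'})$ and*
$$c_{mm'}=\begin{cases}\max(c_1,c_2),&T=2,\\ c_1+c_2,&T\ge3.\end{cases}$$
*Then*
$$d=\max\Big\{(T-1)\max_{n,m}\gamma_{nm},\ \max_{m\ne m'}\big[(T-1)(\gamma_{1m}+\gamma_{2m'})-c_{mm'}\big]\Big\}.$$

The proof is in Section IV-D. In particular, this solves the $2\times2$ channel with four unrelated exponents.

### D. Long Coherence Time

For a set $\mathcal A$ of at most $N$ transmit antennas, let $\mu(\mathcal A)$ be the largest total exponent of a matching of $\mathcal A$ to distinct receive antennas. Put
$$c(\mathcal A)=\sum_{m\in\mathcal A}\sum_n\gamma_{nm},\qquad \mu=\max_{\mathcal A}\mu(\mathcal A).$$
The number $\mu$ is the coherent gDoF [16]. Let $\mathcal A^*$ minimize $c(\mathcal A)$ subject to $\mu(\mathcal A)=\mu$.

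For $m\in\mathcal A^*$, define $\mu_m$ as the largest total exponent of a set of links leaving $\mathcal A^*$ in which $m$ may occur any number of times, while every other transmit or receive antenna occurs at most once.

**Theorem 5.** *Suppose that $T\ge2N-1$ and that $\mathcal A^*$ maximizes $(T-N+1)\mu(\mathcal A)-c(\mathcal A)$. For any fixed $\gamma$, both conditions hold for all sufficiently large $T$. Then*
$$d=T\mu-c(\mathcal A^*)+\sum_{m\in\mathcal A^*}(\mu_m-\mu),$$
*and i.i.d. Gaussian inputs on $\mathcal A^*$ achieve it.*

The proof is in Section IV-E.

### E. Hardness of the General Problem

**Theorem 6.** *Let $T=2$ and $\gamma_{nm}\in\{0,1\}$. Then $d$ is the size of a largest induced matching in the bipartite graph of links with exponent one. Hence computing the gDoF is NP-hard.*

A matching is *induced* if no other edge joins two of its vertices. Finding the size of a largest one in a bipartite graph is NP-hard [23], [24]. The formula for $d$ is proved in Appendix C.

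## IV. Analysis

### A. Mathematical Preliminaries

**Lemma 7.** *Let $P\ne0$ be a real polynomial of degree at most $D$ in the real coordinates of $Z\sim\mathcal{CN}(0,I_q)$. Let $\|P\|$ denote either $\mathbb E|P(Z)|$ or $\max_{\|z\|_\infty\le1}|P(z)|$. Then*
$$\mathbb E\big|\log(|P(Z)|/\|P\|)\big|=O_{D,q}(1).$$

*Proof.* The Carbery–Wright inequality [17] states that $\Pr(|P(Z)|\le\epsilon\,\mathbb E|P(Z)|)=O_D(\epsilon^{1/D})$. Markov's inequality bounds the upper tail. The two norms are equivalent because the space of polynomials has finite dimension. ∎

We use four standard properties of semialgebraic sets [18], [19].

- **(S1)** A first-order formula built from real polynomial inequalities defines a semialgebraic set, and its quantifiers can be eliminated effectively.
- **(S2)** A semialgebraic family of nonempty sets has a semialgebraic selection.
- **(S3)** A semialgebraic map on a subset of $\mathbb R^\nu$ is $C^1$ on an open set that omits only a null subset of its domain.
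- **(S4)** The members of a semialgebraic family have a uniformly bounded number of connected components.

We also use the singular value Jacobian [3]. For an $M\times T$ matrix with squared singular values $\lambda_1\ge\dots\ge\lambda_r$, $r=\min(M,T)$, Lebesgue measure induces a density proportional to
$$\prod_i\lambda_i^{|M-T|}\prod_{i<j}(\lambda_i-\lambda_j)^2\le\prod_i\lambda_i^{M+T-2i}. \tag{4}$$
The two sides are comparable when the ratios $\lambda_{i+1}/\lambda_i$ are bounded away from one.

Next we replace the Gaussian likelihood by a semialgebraic function. Write $g_{nm}=\rho_{nm}\theta_{nm}$, and let $Z=(\Theta,W)\sim\mathcal{CN}(0,I_q)$, where $q=N(M+T)$. Then $Y=\Phi(X,Z)$ with $\Phi$ **linear in $Z$**.

Say that $X$ *explains* $y$ if $\|X\|_\infty\le1$ and $y=\Phi(X,z)$ for some $\|z\|_\infty\le1$. Define
$$f(y)=\max\{1/V(X):X\text{ explains }y\},\qquad S=\int f(y)\,dy,$$
with $f(y)=0$ if no input explains $y$. The maximum is attained by compactness. By (S1), $f$ is semialgebraic jointly in $(\rho,y)$. It has bounded support and is at most one. Taking $X=0$ shows that $f(y)=1$ for $\|y\|_\infty\le1$.

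**Lemma 8.**

*(a) $S\asymp\int\max_{\|X\|_\infty\le1}p(y|X)\,dy$.*

*(b) If $\rho\le\rho'\le a\rho$ entrywise, with $a\ge1$, then $|\log S(\rho')-\log S(\rho)|\le2NT\log a$.*

*(c) Replacing every $\rho_{nm}$ by $\max(\rho_{nm},1)$ changes $\log S$ by $O(1)$.*

*Proof.* (a) We have $p(y|X)=\pi^{-NT}V(X)^{-1}e^{-r^2}$, where
$$r^2=\sum_ny_nK_n^{-1}y_n^\dagger=\min\{\|z\|^2:\Phi(X,z)=y\}. \tag{5}$$
If $X$ explains $y$, then $r^2\le q$. Hence $f(y)\lesssim\max_Xp(y|X)$. Conversely, $X$ explains $2^{-j}y$ for the least $j\ge0$ with $r\le2^j$. Thus
$$\max_Xp(y|X)\lesssim\sum_{j\ge0}e^{-4^{j-1}}f(2^{-j}y),$$
and the right side has integral $\lesssim S$.

(b) We have $V\le V'\le a^{2NT}V$. An input explaining $y$ under $\rho$ also does so under $\rho'$. An input explaining $y$ under $\rho'$ explains $y/a$ under $\rho$. Hence $a^{-2NT}f(y)\le f'(y)\le f(y/a)$, and we integrate.

(c) Here $K_n\le K_n'\le(1+MT)K_n$. The modified links contribute at most $M$ in modulus to each output entry, which can be absorbed in the noise. Hence $f(y)\lesssim f'(y)\le f(y/(M+1))$. ∎

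### B. Proof of Theorem 1

By Lemma 8(a), it suffices to show that $C=\log S+O(1)$.

**Outer bound.** Take any admissible input. Put
$$a=\max(1,\|X\|_\infty),\qquad b=\max(1,\|Z\|_\infty),\qquad J=\lceil\log_2(ab)\rceil.$$
The power constraint gives $\mathbb EJ=O(1)$. Since
$$2^{-J}Y=\Phi\big(X/a,\,(2^{-J}a\Theta,\,2^{-J}W)\big),$$
the input $X/a$ explains $2^{-J}Y$. Therefore $f(2^{-J}Y)\ge1/V(X/a)\ge1/V(X)$.

Consider the probability density
$$Q(y)=\frac1S\sum_{j\ge0}2^{-j-1}\,2^{-2NTj}f(2^{-j}y).$$
Keeping only the term $j=J$ gives
$$h(Y)\le-\mathbb E\log Q(Y)\le\log S+\mathbb E\log V(X)+O(1).$$
By (1), $I(X;Y)\le\log S+O(1)$.

**Inner bound.** By (S2), there are maps $\xi,\zeta$, defined where $f(u)>0$ and semialgebraic jointly in $(\rho,u)$, such that
$$\|\xi(u)\|_\infty\le1,\quad\|\zeta(u)\|_\infty\le1,\quad\Phi(\xi(u),\zeta(u))=u,\quad V(\xi(u))=1/f(u).$$
Let $U$ have density $f/S$, independently of $Z$, and transmit $X=\xi(U)$.

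By (S3), $\xi$ is $C^1$ on an open set $\Omega$ that contains $U$ almost surely. Define
$$F_z(u)=u+\Phi(\xi(u),z),\qquad Z'=Z-\zeta(U).$$
Linearity of $\Phi$ gives $Y=F_{Z'}(U)$. Let $\mathcal J(u,z)$ be the real Jacobian determinant of $F_z$ at $u\in\Omega$. We need two properties of it.

First, $\mathcal J(u,\cdot)$ is a polynomial of degree at most $2NT$. Also $\mathcal J(u,0)=1$, because $F_0$ is the identity. So the polynomial $z\mapsto\mathcal J(u,z-\zeta(u))$ equals one at $z=\zeta(u)$, a point of the unit polydisc. Applying Lemma 7 for each $u$ gives
$$\mathbb E\log|\mathcal J(U,Z')|\ge-O(1), \tag{6}$$
and shows that the negative part of this logarithm is integrable.

Second, a solution $u\in\Omega$ of $F_z(u)=y$ with $\mathcal J(u,z)\ne0$ is an isolated point of
$$\{u:f(u)>0,\ F_z(u)=y\}.$$
These sets form one semialgebraic family with parameters $(\rho,z,y)$. By (S4), there are at most $L=L(M,N,T)$ such solutions. Let $p_Y$ be the output density. Changing variables gives
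$$\int_\Omega p_Y(F_z(u))\,|\mathcal J(u,z)|\,du\le L\qquad\text{for every }z. \tag{7}$$

Let $\varphi$ be the density of $Z$. The pair $(U,Z')$ has density $S^{-1}f(u)\varphi(z+\zeta(u))$. Therefore (7) implies
$$\mathbb E\left[\frac{p_Y(Y)\,|\mathcal J(U,Z')|\,\varphi(Z')}{S^{-1}f(U)\,\varphi(Z)}\right]\le L.$$
We apply Jensen's inequality to the logarithm. The entropy $h(Y)$ is finite, since $Y$ has finite power and contains independent Gaussian noise. Moreover,
$$\mathbb E\log\frac{\varphi(Z')}{\varphi(Z)}=-\mathbb E\|\zeta(U)\|^2\ge-q,\qquad -\log f(U)=\log V(X).$$
Together with (6), these give
$$h(Y)\ge\log S+\mathbb E\log V(X)-O(1).$$
By (1), $I(X;Y)\ge\log S-O(1)$. ∎

### C. Proof of Theorem 3

**Lemma 9.** *For $\rho\ge1$, with $k$ and $\kappa$ as in Theorem 3 and $B\in\mathbb C^{M\times T}$,*
$$\Lambda(\rho):=\int_{\|B\|\le\rho}\det(I+B^\dagger B)^{-M}dB\asymp\rho^{2k(T-k)}(\log2\rho)^\kappa .$$

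*Proof.* By (4),
$$\Lambda(\rho)\lesssim\prod_{i\le r}\int_0^{\rho^2}(1+\lambda)^{T-2i}d\lambda.$$
The $i$th factor has order $\rho^{2(T-2i+1)}$, $\log2\rho$ or $1$, according as $T-2i+1$ is positive, zero or negative. The upper bound follows from $\sum_{i\le k}(T-2i+1)=k(T-k)$.

For the lower bound, restrict the variables as follows, choosing intervals in decreasing order.

- For $2i<T+1$, put $\lambda_i/\rho^2$ in fixed disjoint closed subintervals of $[1/2,1]$.
- For $2i=T+1$, put $\lambda_i$ in $[1/4,\rho^2/3]$.
- For $2i>T+1$, put $\lambda_i$ in fixed disjoint closed subintervals of $(0,1/8]$.

On this region, (4) is tight up to a constant and $\lambda_i\asymp1+\lambda_i$. Each factor retains its order. ∎

Put $\beta=\rho_D^2/\rho_{CL}^2$ and $K=I+\rho_{CL}^2X^\dagger X$. Then $K_n=K+(\rho_D^2-\rho_{CL}^2)x_n^\dagger x_n$, so
$$V(X)=(\det K)^M\prod_nt_n,\qquad t_n=1+(\rho_D^2-\rho_{CL}^2)\,x_nK^{-1}x_n^\dagger. \tag{8}$$

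**Outer bound for $\rho_D\ge\rho_{CL}$.** Since $\rho_{CL}^2x_nK^{-1}x_n^\dagger\le1$, we have $1\le t_n\le\beta$. Also $K_n\le t_nK$.

Suppose that $X$ explains $y$. By (5), $y_n^\dagger y_n\lesssim K_n\le t_nK$. Choose integers $j_n$ with $4^{j_n}\le t_n<4^{j_n+1}$, and put $B=\operatorname{diag}(2^{-j_n})\,y$. Then $B^\dagger B\lesssim K$. It follows that $\|B\|\le c\rho_{CL}$ for a constant $c\ge1$, and that $\det(I+B^\dagger B)\lesssim\det K$. By (8),
$$f(y)\lesssim\sum_{0\le j_1,\dots,j_M\le\log_4\beta}4^{-\sum_nj_n}\det(I+B^\dagger B)^{-M}\,\mathbf 1\{\|B\|\le c\rho_{CL}\}.$$
In each summand, $dy=4^{T\sum_nj_n}dB$. Since $T\ge2$, summing the geometric series gives
$$S\lesssim\beta^{M(T-1)}\Lambda(c\rho_{CL}).$$
Theorem 1 and Lemma 9 give the upper bound in (3).

**Inner bound for $\rho_D\ge\rho_{CL}$.** The input stated in the theorem has
$$h(X)=\log\big(\rho_{CL}^{-2MT}\Lambda(\rho_{CL})\big)+M\,\mathbb E\log\det K.$$
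For any input with a density,
$$h(Y)\ge h(Y|G,W)=h(X)+T\,\mathbb E\log|\det G|^2. \tag{9}$$
The mean of $|\det G|^2$ is the permanent of $(\rho_{nm}^2)$, which is at least $\rho_D^{2M}$. By Lemma 7, $\mathbb E\log|\det G|^2\ge M\log\rho_D^2-O(1)$. By (8), $V\le\beta^M(\det K)^M$. Combining these with (1),
$$I(X;Y)\ge M(T-1)\log\beta+\log\Lambda(\rho_{CL})-O(1).$$
This proves (3) and the first row of the table.

**Outer bound for $\rho_D\le\rho_{CL}$.** The $t_n$ are the diagonal entries of the positive definite matrix
$$(I+\rho_D^2XX^\dagger)(I+\rho_{CL}^2XX^\dagger)^{-1}.$$
Hadamard's inequality and (8) give
$$V(X)\ge\det(I+\rho_{CL}^2XX^\dagger)^{M-1}\det(I+\rho_D^2XX^\dagger).$$
If $X$ explains $y$, the squared singular values of $y$ satisfy $\lambda_i\lesssim1+\rho_{CL}^2\sigma_i(X)^2$. Since $\beta\le1$, we obtain
$$f(y)\lesssim\prod_i(1+\lambda_i)^{1-M}(1+\beta\lambda_i)^{-1},$$
and $f$ is supported on $\lambda_1\le c\rho_{CL}^2$. By (4),
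$$S\lesssim\prod_{i\le r}\int_0^{c\rho_{CL}^2}\frac{(1+\lambda)^{T-2i+1}}{1+\beta\lambda}\,d\lambda .$$
For $i>k$, the factor is $\lesssim\log2\rho_{CL}$. For $i\le k$, use $(1+\lambda)/(1+\beta\lambda)\le\beta^{-1}$ to bound it by a constant times $\beta^{-1}\rho_{CL}^{2(T-2i+1)}\log2\rho_{CL}$. Hence
$$d\le k(T-k)\gamma_{CL}+k(\gamma_{CL}-\gamma_D).$$

**Inner bound for $\rho_D\le\rho_{CL}$.** If $T=2$, keep two antennas on each side and interchange the transmit labels. The first row of the table then gives $2\gamma_{CL}-\gamma_D$, as required.

If $T\ge3$, then $k\ge2$. Keep the first $k$ antennas on each side and use i.i.d. Gaussian inputs. This subchannel has a perfect matching of cross links. By (9), (2) and Lemma 7,
$$d\ge kT\gamma_{CL}-k\big((k-1)\gamma_{CL}+\gamma_D\big),$$
which equals the outer bound. ∎

### D. Proof of Theorem 4

**Outer bound.** Suppose that $X$ explains $y$. Put
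$$a_n^2=1+\sum_m\rho_{nm}^2\|x_m\|^2,\qquad \omega=\max\Big\{a_1,\ a_2,\ \max_{m\ne m'}\rho_{1m}\rho_{2m'}|x_m\wedge x_{m'}|\Big\}.$$
Then $\|y_n\|\lesssim a_n$, and expanding the wedge product gives $|y_1\wedge y_2|\lesssim\omega$. Integrating first over $y_2$, the set defined by these inequalities has volume
$$\lesssim\int_{\|y_1\|\lesssim a_1}a_2^2\,(\omega/\|y_1\|)^{2(T-1)}dy_1\lesssim a_1^2a_2^2\,\omega^{2(T-1)}.$$
Rounding $a_1,a_2,\omega$ to powers of two divides the inputs into $O_\gamma(\log^3s)$ classes. Hence
$$S\le s^{o(1)}\max_{\|X\|_\infty\le1}\frac{a_1^2a_2^2\,\omega^{2(T-1)}}{V(X)}. \tag{10}$$

The largest eigenvalue of $K_n$ is $\gtrsim a_n^2$, and all eigenvalues are at least one. If $\omega$ equals $a_1$ or $a_2$, the ratio in (10) is therefore $\lesssim s^{(T-1)\max\gamma_{nm}}$.

Otherwise, let $(m,m')$ attain $\omega$, and put $\tau=|x_m\wedge x_{m'}|^2\lesssim1$. The matrix with rows $x_m,x_{m'}$ has bounded norm, so its second squared singular value is $\gtrsim\tau$. Thus the second eigenvalue of $K_n$ is $\gtrsim1+s^{c_n}\tau$. The ratio in (10) is then at most a constant times
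$$\frac{(\rho_{1m}^2\rho_{2m'}^2\tau)^{T-1}}{(1+s^{c_1}\tau)(1+s^{c_2}\tau)}\lesssim s^{(T-1)(\gamma_{1m}+\gamma_{2m'})-c_{mm'}}. \tag{11}$$

**Inner bound.** A single link achieves $(T-1)\gamma_{nm}$ [3]. Now take a pair $(m,m')$ attaining the inner maximum in the theorem. Since $c_{mm'}=c_{m'm}$, we have $\gamma_{2m'}\ge\gamma_{2m}$ or $\gamma_{1m}\ge\gamma_{1m'}$. By symmetry assume the former.

Set $\tau=1$ if $T\ge3$, and $\tau=s^{-\min(c_1,c_2)}$ if $T=2$. For this choice the two sides of (11) are comparable. Put $b=\max(\rho_{1m},\rho_{1m'})$, and consider the outputs
$$y_2=\rho_{2m'}v,\qquad y_1=\alpha v+\rho_{1m}v',$$
where $\tfrac12\le\|v\|\le1$, $|\alpha|\le b/2$, $v'\perp v$ and $\|v'\|\le\sqrt\tau/2$. They fill a volume
$$\asymp\rho_{2m'}^{2T}\,b^2(\rho_{1m}^2\tau)^{T-1}.$$

Each such output is explained by an input with two nonzero rows. Take $x_{m'}=v$. If $b=\rho_{1m}$, take $x_m=v'+(\alpha/b)v$. Otherwise take $x_m=v'$ and $g_{1m'}=\alpha$. In both cases $|x_m\wedge x_{m'}|^2\le\tau$, so (2) gives
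$$V(X)\lesssim b^2\rho_{2m'}^2(1+s^{c_1}\tau)(1+s^{c_2}\tau).$$
Hence $S$ is at least a constant times the left side of (11). Theorem 1 completes the proof. ∎

### E. Proof of Theorem 5

Let $G_*$ consist of the columns $g_m$, $m\in\mathcal A^*$. Put
$$\Sigma=I+GG^\dagger,\qquad\Sigma_*=I+G_*G_*^\dagger,\qquad\eta=\sum_{m\in\mathcal A^*}(\mu_m-\mu).$$
Distinct minors of $G$ are orthogonal in $L^2$. So for diagonal $\Delta\ge0$ and any $P\ge0$, the Cauchy–Binet formula gives
$$\mathbb E\det(\Delta+GPG^\dagger)=\sum_{|\mathcal R|=|\mathcal A|}\operatorname{per}(\rho_{nm}^2)_{n\in\mathcal R,\,m\in\mathcal A}\ \det P_{\mathcal A\mathcal A}\prod_{n\notin\mathcal R}\Delta_{nn}. \tag{12}$$
By Lemma 7, both $\mathbb E\log\det\Sigma$ and $\mathbb E\log\det\Sigma_*$ equal $\mu\log s+O(1)$.

Let $\Xi$ be an independent $N\times N$ matrix of i.i.d. $\mathcal{CN}(0,1)$ entries, and put $\hat Y=\Sigma_*^{1/2}\Xi$. Say that a random matrix $A$ is *log-bounded* if $\mathbb E\log(1+\|A\|)=O(1)$. Such a matrix has entropy at most $O(1)$, by comparison with a density proportional to a large negative power of $1+\|A\|$. Lemma 7, applied to $|\det\Xi|^2$, shows that $\Xi^{-1}$ is log-bounded.

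**Lemma 10.** $I(G_*;\hat Y)=\eta\log s+O(1)$.

The proof is in Appendix B.

**Inner bound.** Use i.i.d. $\mathcal{CN}(0,1)$ inputs on $\mathcal A^*$. Given $G_*$, the columns of $Y$ are i.i.d. $\mathcal{CN}(0,\Sigma_*)$. The first $N$ of them have the same joint law with $G_*$ as $\hat Y$ does. Thus
$$h(Y)=h(Y|G_*)+I(G_*;Y)\ge(T\mu+\eta)\log s-O(1).$$
By (2), $h(Y|X)\le c(\mathcal A^*)\log s+O(1)$. This gives the claimed rate.

**Outer bound.** Take any admissible input and put $\tilde Y=\hat Y^{-1}Y$. Since $Y-G_*-\hat Y$ is a Markov chain, Lemma 10 gives
$$h(Y)=I(Y;\hat Y)+h(Y|\hat Y)\le(\eta+T\mu)\log s+h(\tilde Y)+O(1). \tag{13}$$
Because $\Sigma\ge\Sigma_*$, we have $\|\Sigma_*^{-1/2}\Sigma^{1/2}\|^2\le\det\Sigma/\det\Sigma_*$. Hence
$$\|\tilde Y\|\le\|\Xi^{-1}\|\,(\det\Sigma/\det\Sigma_*)^{1/2}(\|X\|+\|W\|),$$
so $\tilde Y$ is log-bounded.

Put $a=T-N+1\ge N$, and fix $0<\epsilon<1$. By (4), the function $\det(yy^\dagger)^{-(a-\epsilon)}(1+\|y\|)^{-2NT-1}$ is integrable on $\mathbb C^{N\times T}$. Using it as a comparison density gives
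$$h(\tilde Y)\le(a-\epsilon)\big(\mathbb E\log\det YY^\dagger-\mu\log s\big)+O_\epsilon(1).$$
We have $YY^\dagger\le2(1+\|W\|^2)(I+GXX^\dagger G^\dagger)$. Jensen's inequality and (12) therefore yield
$$\mathbb E\log\det YY^\dagger\le\mathbb E\log\psi(X)+O(1),\qquad\psi(X)=\max_{|\mathcal A|\le N}s^{\mu(\mathcal A)}\delta_{\mathcal A}\ge1.$$
Consequently,
$$h(\tilde Y)\le a\,\mathbb E\log\psi(X)-(a-\epsilon)\mu\log s+O_\epsilon(1). \tag{14}$$

Let $\mathcal A$ attain $\psi(X)$. By (2), $V(X)\ge s^{c(\mathcal A)}\delta_{\mathcal A}^N$. Hence
$$\begin{aligned}a\log\psi(X)-\log V(X)&\le\big(a\mu(\mathcal A)-c(\mathcal A)\big)\log s+(a-N)\log\delta_{\mathcal A}\\&\le\big(a\mu-c(\mathcal A^*)\big)\log s+O\big(\log(1+\|X\|)\big).\end{aligned}$$
The last step uses both hypotheses of the theorem. Combining this with (1), (13) and (14),
$$I(X;Y)\le\big(T\mu+\eta-c(\mathcal A^*)+\epsilon\mu\big)\log s+O_\epsilon(1).$$
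Let $s\to\infty$ and then $\epsilon\to0$. ∎

## V. Conclusions

We characterized the capacity of the noncoherent Rayleigh block-fading MIMO channel within a constant gap, for all dimensions and link strengths. This determines the gDoF in every case, and gives closed forms for the two-exponent square channel, for two receive antennas, and for long coherence times.

Outside these families, our answer is an integral and an algorithm rather than a closed form. Theorem 6 shows that the algorithm cannot run in polynomial time in general, unless P = NP. We have not estimated the constant in Theorem 1, and it would be useful to know how it grows with $M$, $N$ and $T$.

## Appendix A: Proof of Theorem 2

**Part (a).** We use two published results.

1. The integral, with respect to some of its variables, of an integrable globally subanalytic function is a finite sum of products of globally subanalytic functions and logarithms of positive globally subanalytic functions [20], [21]. Semialgebraic functions are globally subanalytic.
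2. Let $\mathbb R_{\rm an}^{\mathbb R}$ be the real field with restricted analytic functions and all real power functions. A function of $s$ definable in this structure is either eventually zero or asymptotic to $cs^r$, for some real $r$ and $c\ne0$ [22].

Apply the first result to $S(\rho)=\int f$, and substitute $\rho_{nm}=s^{\gamma_{nm}/2}$. Each subanalytic factor becomes definable in $\mathbb R_{\rm an}^{\mathbb R}$. A positive factor has the form $A(s)=cs^r(1+e(s))$, with $e$ definable and tending to zero. Thus $\log A(s)-r\log s$ is definable for large $s$.

It follows that $S=\sum_jA_j(s)(\log s)^j$, a finite sum with definable coefficients. They are not all eventually zero, since $S>0$. Among the nonzero terms, choose the largest power of $s$, and then the largest $j$. This gives $S\sim cs^d(\log s)^\kappa$. Now apply Theorem 1.

**Part (b).** Lemma 8(b) shows that $d$ is Lipschitz. We next approximate $S$ by a semialgebraic function.

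Put $\nu=2NT$ and $R=2+\sum\rho_{nm}$. In real coordinates $t_1,\dots,t_\nu$, the function $f_0=f$ is supported in $[-R,R]^\nu$. Define $f_j(t_{j+1},\dots,t_\nu)$ as the area of the largest rectangle under the graph of $f_{j-1}$ in the variable $t_j$:
$$f_j=\sup\{\lambda(b-a):\lambda\ge0,\ -R\le a<b\le R,\ f_{j-1}\ge\lambda\text{ for }a<t_j<b\}.$$
These functions are semialgebraic, also in $\rho$. They satisfy $f_j\le(2R)^j$ and $f_j\le\int f_{j-1}dt_j$.

By (S4), the set $\{t_j:f_{j-1}\ge\lambda\}$ has $O(1)$ components. Its length is therefore $\lesssim f_j/\lambda$. Integrate over $\lambda$, using the trivial bound $2R$ when $\lambda<(2R)^{-\nu}$. This gives, with all integrals over $[-R,R]$,
$$\int f_{j-1}\,dt_j\lesssim(2R)^{1-\nu}+f_j\log R.$$
Also $f_\nu\ge1$, because $f=1$ on $[-\tfrac12,\tfrac12]^\nu$. Iterating the bounds yields
$$f_\nu\le S\lesssim f_\nu(\log R)^\nu.$$
Hence $f_\nu(s^{\gamma/2})=s^{d(\gamma)+o(1)}$.

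The graph of $f_\nu$ is semialgebraic with empty interior. Quantifier elimination therefore produces a nonzero polynomial $P$ with $P(\rho,f_\nu(\rho))=0$. Along $\rho=s^{\gamma/2}$, two distinct monomials of $P$ must have the same growth exponent. If the coordinates of $\gamma$ are linearly independent over $\mathbb Q$, these monomials have different degrees in the last variable. Equating their exponents expresses $d(\gamma)$ as one of finitely many rational linear forms, which can be listed from $P$. By continuity, the same holds for every $\gamma$.

Consider the hyperplanes on which two listed forms agree. On each open cell that they cut out of the positive orthant, continuity forces $d$ to equal a single form. To identify it, choose a rational point $\gamma$ in the cell. For rational $a$, the statement "$f_\nu(s^{\gamma/2})\le s^a$ for all large $s$" is decidable by (S1). Testing values of $a$ that separate the candidates determines the form. ∎

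## Appendix B: Proof of Lemma 10

For $m\in\mathcal A^*$, put $\Delta_m=\mathbb E[g_mg_m^\dagger]$ and $\Sigma_m=\Sigma_*-g_mg_m^\dagger$. By (12) and Lemma 7, both $\mathbb E\log\det(\Sigma_*+\Delta_m)$ and $\mathbb E\log\det(\Sigma_m+\Delta_m)$ equal $\mu_m\log s+O(1)$.

Let $G_{-m}$ denote the other columns of $G_*$. Independence of the columns gives
$$\sum_mI(g_m;\hat Y)\le I(G_*;\hat Y)\le\sum_mI(g_m;\hat Y|G_{-m}).$$
We bound the $m$th term on each side by $(\mu_m-\mu)\log s+O(1)$.

**Lower bound.** Put $R=(\hat Y\hat Y^\dagger)^{-1}+\Delta_m^{-1}$. Since $g_m^\dagger\Sigma_*^{-1}g_m\le1$,
$$\|R^{1/2}g_m\|^2\le\|\Xi^{-1}\|^2+\|\Delta_m^{-1/2}g_m\|^2.$$
So $R^{1/2}g_m$ is log-bounded, and $h(g_m|\hat Y)\le-\mathbb E\log\det R+O(1)$. As $h(g_m)=\log\det\Delta_m+O(1)$, we get
$$I(g_m;\hat Y)\ge\mathbb E\log\frac{\det(\hat Y\hat Y^\dagger+\Delta_m)}{\det\hat Y\hat Y^\dagger}-O(1)\ge(\mu_m-\mu)\log s-O(1).$$
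The last step uses $\hat Y\hat Y^\dagger+\Delta_m\ge(1+\|\Xi^{-1}\|)^{-2}(\Sigma_*+\Delta_m)$.

**Upper bound.** Fix $G_{-m}$, and put $u=\Sigma_m^{-1/2}g_m\sim\mathcal{CN}(0,\Gamma)$. Jointly with $u$, the columns of $\Sigma_m^{-1/2}\hat Y$ are distributed as
$$v_j=b_ju+w_j,\qquad j=1,\dots,N,$$
where the scalars $b_j$ and vectors $w_j$ are independent standard Gaussians. Their entropy given $u$ is $N\,\mathbb E\log(1+\|u\|^2)+O(1)$. Also $h(v_1)\le\log\det(I+\Gamma)+O(1)$.

For $j\ge2$, the component of $v_j$ along $v_1$ has power at most $N+\operatorname{tr}\Gamma$. Its component orthogonal to $v_1$ equals that of $w_j-(b_j/b_1)w_1$, which is log-bounded. By Lemma 7,
$$h(v_j|v_1)\le\log(1+\operatorname{tr}\Gamma)+O(1)=\mathbb E\log(1+\|u\|^2)+O(1).$$
Therefore
$$I(u;v_1,\dots,v_N)\le\mathbb E\log\frac{\det(I+\Gamma)}{1+\|u\|^2}+O(1).$$
The ratio equals $\det(\Sigma_m+\Delta_m)/\det\Sigma_*$. Averaging over $G_{-m}$ completes the proof. ∎

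## Appendix C: Proof of Theorem 6

By Lemma 8(c), we may delete the links of exponent zero. The remaining links have amplitude $\rho=\sqrt s$. Let $\iota$ be the size of a largest induced matching. Its antennas form $\iota$ parallel SISO channels, so $d\ge\iota$.

For the converse, fix $X$ with $\|X\|_\infty\le1$. For each receive antenna $n$ that has a neighbor, let $\pi(n)$ be a neighbor maximizing $\|x_m\|$, and put $a_n=\rho\|x_{\pi(n)}\|$. Call $n$ *active* if $a_n\ge1$. In any output explained by $X$, every other receive antenna has $\|y_n\|\lesssim1$.

Number the active antennas so that $a_1\ge a_2\ge\cdots$. Define
$$u_n=\frac{x_{\pi(n)}}{\|x_{\pi(n)}\|},\qquad b_n=\max\Big(1,\max_{m\text{ adjacent to }n}\rho|x_m\wedge u_n|\Big),\qquad\theta_n=\frac{b_n}{a_n}\le1.$$
By (2), $\det K_n\ge a_n^2b_n^2$. Every output explained by $X$ has $\|y_n\|\lesssim a_n$ and $|y_n\wedge u_n|\lesssim b_n$. Put $r_1=1$ and
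$$r_n=\min_{j<n}\max(\theta_j,|u_j\wedge u_n|)\qquad(n\ge2).$$

**Counting outputs.** Classify inputs by the ordered list of active antennas, the minimizing indices $j(n)$, and the values $a_n,b_n,r_n$ rounded to powers of two. There are $s^{o(1)}$ classes.

The quantity $|u\wedge v|$ is the chordal metric on the complex projective line, which is a two-dimensional sphere. Within one class, approximate $u_n$ by a point $\hat u_n$ of a maximal separated set of spacing $\asymp\theta_n$. For $n\ge2$, this point lies within $O(r_n+\theta_n)$ of $\hat u_{j(n)}$. So, given the earlier points, there are $\lesssim\max(1,r_n/\theta_n)^2$ choices of $\hat u_n$. This count also holds for $n=1$.

Given $\hat u_n$, the row $y_n$ lies in a set of volume $\lesssim a_n^2b_n^2\le\det K_n$. Therefore
$$S\le s^{o(1)}\sup_X\prod_{n\text{ active}}\max(1,\,a_nr_n/b_n)^2. \tag{15}$$

**Bounding the product.** Consider the possibly empty intervals
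$$I_n=(b_n,\,a_nr_n)\subseteq(1,\sqrt2\rho).$$
Let $j<n$, and note that $\theta_j\le b_j/a_n$.

- If $j$ is adjacent to $\pi(n)$, then $|u_j\wedge u_n|\le b_j/a_n$.
- If $n$ is adjacent to $\pi(j)$, then $|u_j\wedge u_n|\le b_n/a_j\le b_n/a_n$.

In either case $a_nr_n\le\max(b_j,b_n)$, so $I_j\cap I_n=\emptyset$.

Thus, for any $t$, the links $(n,\pi(n))$ with $t\in I_n$ form an induced matching. Each $t$ lies in at most $\iota$ intervals. Integrating this bound against $dt/t$ shows that the product in (15) is at most $(2s)^\iota$. Theorem 1 gives $d\le\iota$. ∎
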